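# Exact separation constants for Bayesian testing of monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of testing that a Gaussian regression function is non-increasing, against Hölder alternatives separated from the null in supremum distance. We determine the minimax separation rate and its exact constant for every regularity $\alpha>0$. The constant was previously available for $\alpha=1$, and the rate for $\alpha\le2$. For $\alpha>2$ the rate saturates at $n^{-2/5}$, and the constant is given in terms of the type I error. A single empirical Bayes test, based on the posterior distribution of a discrepancy measure, attains all these bounds without knowledge of the regularity, the radius or the variance. We also show that the usual histogram priors miss the rate by a power of $n$, and that fixed families of contrasts miss the constant when $1<\alpha\le2$.

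## 1 Introduction

Shape constraints are difficult hypotheses for Bayesian testing, since a function with a flat part is arbitrarily close to both the null and the alternative. In this paper we consider the model

$$Y_i=f(i/n)+\sigma\epsilon_i,\qquad i=1,\dots,n,$$

with independent standard Gaussian $\epsilon_i$ and unknown $\sigma>0$. We test $H_0:f\in\mathcal F$ versus $H_1:f\notin\mathcal F$, where $\mathcal F$ is the set of all non-increasing functions on $[0,1]$. Salomond (2018) proposed to base the decision on the discrepancy

$$D(f)=\sup_{x\le y}\{f(y)-f(x)\}=2\,d_\infty(f,\mathcal F),$$

where $d_\infty$ is the supremum distance. For a prior $\Pi$, a threshold $\tau\ge0$ and a fixed $\gamma\in(0,1)$, the Bayes rule for a weighted $0$–$1$ loss is

$$\delta_n^\pi=\mathbb I\big[\Pi\{D(f)>\tau\mid Y^n\}>\gamma\big].\tag{1}$$

We assess such rules through their separation rates. For $\alpha>0$ and $m=\lceil\alpha\rceil-1$, let $[f]_\alpha=\sup_{s\ne t}|f^{(m)}(s)-f^{(m)}(t)|/|s-t|^{\alpha-m}$. Let $\mathcal H(\alpha,L)$ be the set of functions on $[0,1]$ for which $\|f\|_\infty,\dots,\|f^{(m)}\|_\infty$ and $[f]_\alpha$ are all at most $L$. The minimal power of a test $\delta$ at distance $\rho$ is

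$$\beta_n(\delta,\rho)=\inf\{\mathbb E_{f,\sigma}(\delta):f\in\mathcal H(\alpha,L),\ d_\infty(f,\mathcal F)\ge\rho\}.$$

Theorem 4 of Salomond (2018) asserts that, for $\alpha\le1$ and histogram priors, rule (1) is consistent at a large multiple of $(\log n/n)^{\alpha/(2\alpha+1)}$, with an extra logarithmic factor for some priors. We show in Section 2 that the power part of this assertion does not hold, so that a different prior is needed. Other Bayesian tests were proposed by Scott, Shively and Walker (2015) and by Chakraborty and Ghosal (2021). The latter obtain separation rates in the $L_1$ and Hellinger distances.

The strongest results in supremum distance are frequentist. Dümbgen and Spokoiny (2001) found the exact constant for $\alpha=1$ in the white noise model. Baraud, Huet and Laurent (2005) obtained the rate $(\log n/n)^{\alpha/(2\alpha+1)}$ adaptively for $\alpha\le1$, and left smoother classes open. Akakpo, Balabdaoui and Durot (2014) extended this rate to $\alpha\le2$, up to unspecified constants. To our knowledge, neither the constant for $\alpha\ne1$ nor the rate for $\alpha>2$ has been determined.

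We answer both questions. Fix a positive sequence $u_n\to\infty$ with $u_n=o(\log n)$. It may grow arbitrarily slowly, and the type I error of our test will be $O(e^{-u_n})$. Define

$$E_\alpha=\inf\Big\{\int_{\mathbb R}g^2:\ g(0)=1,\ [g]_\alpha\le1\Big\}$$

and

$$\rho_n=\begin{cases}L^{1/(2\alpha+1)}\left\{\dfrac{2\sigma^2\log n}{(2\alpha+1)E_\alpha\,n}\right\}^{\alpha/(2\alpha+1)},&0<\alpha\le2,\\[3mm] L^{1/5}\left(\dfrac{20\,\sigma^2u_n}{9\,n}\right)^{2/5},&\alpha>2.\end{cases}\tag{2}$$

We construct one test of the form (1) that is consistent at distance $(1+\eta)\rho_n$ for all $\alpha,L,\sigma,\eta>0$. We also prove that no test with the same type I error bound is consistent at distance $(1-\eta)\rho_n$.

The first line of (2) contains the optimal recovery constant. It is known from estimation in supremum norm (Korostelev, 1993; Donoho, 1994) and from testing $f=0$ (Lepski and Tsybakov, 2000). For $\alpha\le1$ the optimal kernel is non-negative, and our use of it follows Dümbgen and Spokoiny (2001) and Dümbgen (2003). The main difficulty lies in the range $1<\alpha\le2$. There a signed kernel is needed, and a signed kernel reacts to steep decreases of $f$, which the null allows.

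Several other ingredients are borrowed. Contrasts from the polar cone are the basis of Baraud et al. (2005), and data-driven selection of contrasts appears in Chetverikov (2019). Training samples are classical in Bayesian testing (Berger and Pericchi, 1996). Controlling the type I error through the null expectation of a likelihood ratio is the principle of Wasserman, Ramdas and Balakrishnan (2020) and Grünwald, de Heide and Koolen (2024).

Section 2 explains why two standard constructions cannot reach (2). Section 3 gives the prior and the main results, and Section 4 contains the proofs.

## 2 Problems with standard approaches

### 2.1 Histogram priors

Consider a prior under which $f$ is constant on $k$ equal intervals. Assume that:

- $\pi_k(1)>0$, and $\pi_k(k)\le e^{-ck}$ for some $c>0$ and all $k\ge2$;
- the heights are i.i.d. with a bounded, continuous and positive density;
- the noise level is independent of $f$, with a bounded continuous density that is positive at the true $\sigma$.

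These assumptions cover conditions C1–C3 of Salomond (2018).

**Proposition 1.** *Let $0<\alpha\le1$ and $L>0$. There exist $f_n\in\mathcal H(\alpha,L)$ with $d_\infty(f_n,\mathcal F)=\frac L2n^{-\alpha/(2\alpha+2)}$ under which $\Pi(k=1\mid Y^n)\to1$ in probability. Hence the power of (1) at $f_n$ tends to $0$ for any non-negative threshold, even one depending on $k$ and $n$.*

A narrow bump does not gain enough likelihood to pay for a fine partition of the whole interval. In the proof of Theorem 4 of Salomond (2018), the bound on the approximation error requires $k$ to be large, whereas the lemma controlling $k$ only bounds it from above.

### 2.2 Fixed families of contrasts

Call a test *order preserving* if $\delta(y+v)\le\delta(y)$ for all $y\in\mathbb R^n$ and all non-increasing vectors $v$. The standard example scans a fixed family of linear contrasts that are non-positive on $\mathcal F$, and rejects when one of them exceeds its fixed critical value.

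**Proposition 2.** *Let $1<\alpha\le2$. There exists $\eta>0$ such that, for all $L,\sigma>0$, every sequence of order preserving tests satisfies*

$$\beta_n\{\delta_n,(1+\eta)\rho_n\}\le\mathbb E_{0,\sigma}(\delta_n)+o(1).$$

This holds even when $\alpha$, $L$ and $\sigma$ are known. We therefore let the prior weights of the contrasts depend on a small part of the data.

## 3 Shape constraint testing

### 3.1 Statistical setting

Let $n\ge64$, $J=\lceil(\log n)^{1/3}\rceil$ and $B=2^J$. Note that $B=n^{o(1)}$ and that $B$ grows faster than every power of $\log n$.

The observations whose index is a multiple of $J$ form the *training sample*. The others are denoted by $X_1,\dots,X_N$, with design points $t_1<\dots<t_N$. We have $N/n\to1$ and $\max_i|t_i-i/N|=O(1/n)$. With $n_0=\lfloor n/(2J)\rfloor$, set

$$\hat\sigma^2=\frac{1+1/J}{2n_0}\sum_{l=1}^{n_0}(Y_{2lJ}-Y_{(2l-1)J})^2 .$$

A non-zero bounded function $w$ on $[0,1]$ is a *polar contrast* if $\int_0^1w=0$ and $\int_0^tw\le0$ for all $t$. Its discretisation $\bar w\in\mathbb R^N$ has entries $\bar w_i=\int_{(i-1)/N}^{i/N}w$. Summation by parts gives

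$$\langle\bar w,v\rangle\le0\quad\text{for every non-increasing }v\in\mathbb R^N.\tag{3}$$

We write $|v|$ for the Euclidean norm of a vector.

### 3.2 Prior specification

Let $k$ be a power of two in $[16,n/B]$. Divide $[0,1]$ into *cells* $I_l=((l-1)/k,l/k]$, with $0$ assigned to $I_1$, and divide each cell into $B$ equal *subcells*. For $a\le b$, let $\mathcal W(k,a,b)$ be the set of polar contrasts that

- are constant on subcells and have at most $2J$ jumps;
- take integer values in $[-B^2,B^2]$;
- vanish on every $I_l$ with $\min(|l-a|,|l-b|)>2$.

Let $\hat m_l$ be the mean of the training observations in $I_l$. Put $\check m_l=\min_{a\le l}\hat m_a$ and $\xi_k=(k/n)^{1/2}$. An index $l\in[3,k-2]$ is an *edge* if $\check m_{l-2}-\check m_{l+2}\ge\xi_k$. A pair $(a,b)$ with $b-a\ge4$ is *linked* if $a$ or $b$ is an edge and

$$\check m_{a+2}-\check m_{b-2}\le B\xi_k .$$

We use three lists of pairs $1\le a\le b\le k$:

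$$\mathcal P_0=\{b\le5\text{ or }a\ge k-4\},\qquad\mathcal P_1=\{b-a\le3\text{ or }(a,b)\text{ is linked}\},\qquad\mathcal P_2=\{\text{all pairs}\}.$$

We shall see that $\mathcal P_r$ has at most $k^rn^{o(1)}$ elements.

For very smooth alternatives we also need the functions

$$w_z(t)=\{1/4-(t/z-1)^2\}\,\mathbb I_{[0,3z/2]}(t),\qquad 0<z\le1/2.$$

They are polar contrasts, since $\int_0^s\{1/4-(t-1)^2\}dt=-s(s-3/2)^2/3$. Direct integration gives $\|w_z\|_2^2=9z/80$.

Let $\pi$ be the equal mixture of the following two distributions on contrasts.

1. Draw $k$, then $r\in\{0,1,2\}$, then $(a,b)\in\mathcal P_r$, then $w\in\mathcal W(k,a,b)$, each uniformly.
2. Draw an integer $1\le j\le n^{1/5}/2$ with probability proportional to $j^{-2}$. Set $z=jn^{-1/5}$, and take $w_z$ or $-w_z(1-\cdot)$ with equal probabilities.

Let $\tilde\pi$ be $\pi$ conditioned on $\bar w\ne0$.

We can now define $\Pi$. Draw $\omega\sim\mathcal N(0,1)$. With probability $1/(1+e^{-u_n})$, take $f\equiv\omega$. Otherwise draw independently $w\sim\tilde\pi$ and $\theta>0$ with density $(1+\theta)^{-2}$, and let $f$ be a step function with

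$$f(t_i)=\omega+\hat\sigma\,\theta\,\bar w_i/|\bar w|,\qquad i=1,\dots,N.$$

The prior is updated with the likelihood $X_i\sim\mathcal N\{f(t_i),\hat\sigma^2\}$, and we apply rule (1) with $\tau=0$.

By (3), a non-zero $\bar w$ cannot be non-increasing. Hence $D(f)>0$ exactly on the second component of $\Pi$. Since $\bar w$ is orthogonal to constants, the test rejects if and only if

$$e^{-u_n}\,\mathrm{BF}>\frac\gamma{1-\gamma},\qquad\mathrm{BF}=\sum_w\tilde\pi(w)\int_0^\infty\frac{e^{\theta Z_w-\theta^2/2}}{(1+\theta)^2}\,d\theta,\qquad Z_w=\frac{\langle\bar w,X\rangle}{\hat\sigma|\bar w|}.\tag{4}$$

### 3.3 Testing for monotonicity

The following theorem is our main result.

**Theorem 1.** *Let $\delta_n^\pi$ be the test (4) and let $\rho_n$ be given by (2).*

*(i) For every $n\ge64$,*

$$\sup_{\sigma>0}\sup_{f\in\mathcal F}\mathbb E_{f,\sigma}(\delta_n^\pi)\le\frac{1-\gamma}\gamma e^{-u_n}+\exp\Big\{-\frac{n_0}{4(J+1)^2}\Big\}=O(e^{-u_n}).$$

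*(ii) For all $\alpha,L,\sigma,\eta>0$,*

$$\beta_n\{\delta_n^\pi,(1+\eta)\rho_n\}\to1 .$$

*The convergence is uniform for $L$ and $\sigma$ in compact subsets of $(0,\infty)$ and $\alpha$ in a compact subset of $(0,1]$, of $(1,2]$ or of $(2,\infty)$.*

The next theorem shows that neither the rate nor the constant can be improved, even by tests that know $\alpha$, $L$ and $\sigma$.

**Theorem 2.** *Let $L,\sigma>0$ and $\eta\in(0,1)$, and let $\delta_n$ be any sequence of tests.*

*(i) If $\alpha\le2$, then $\beta_n\{\delta_n,(1-\eta)\rho_n\}\le\mathbb E_{0,\sigma}(\delta_n)+o(1)$.*

*(ii) If $\alpha>2$ and $\sup_{f\in\mathcal F}\mathbb E_{f,\sigma}(\delta_n)=O(e^{-u_n})$, then $\beta_n\{\delta_n,(1-\eta)\rho_n\}\to0$. If this supremum is only $o(1)$, then $\beta_n(\delta_n,Mn^{-2/5})\to0$ for every fixed $M>0$.*

For $\alpha\le1$ we have $E_\alpha=4\alpha^2/\{(\alpha+1)(2\alpha+1)\}$, so that

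$$\rho_n=L^{1/(2\alpha+1)}\Big\{\frac{(\alpha+1)\sigma^2\log n}{2\alpha^2n}\Big\}^{\alpha/(2\alpha+1)}.$$

At $\alpha=1$ this is the value $(L\sigma^2\log n/n)^{1/3}$ of Dümbgen and Spokoiny (2001). For $\alpha>2$, since $u_n$ may grow arbitrarily slowly, consistent testing at distance $\rho$ is possible if and only if $n^{2/5}\rho\to\infty$. Note also that Theorem 1(i) requires no bound on $f$ or $\sigma$.

## 4 Proofs

Throughout, $c$ and $C$ are positive constants that do not depend on $n$. To prove Theorem 1(ii), it suffices to treat an arbitrary sequence of alternatives whose parameters stay in one of the stated compact sets. We drop the index $n$ from such sequences, and we may assume $\eta<1$.

### 4.1 Auxiliary results

Let $\kappa=1$ for $\alpha\le1$ and $\kappa=2^{\alpha-2}/\alpha$ for $1<\alpha\le2$. If $[g]_\alpha\le1$, then

$$\Big|\frac{g(t)+g(-t)}2-g(0)\Big|\le\kappa|t|^\alpha.\tag{5}$$

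For $\alpha>1$ this follows by integrating $|g'(s)-g'(-s)|\le(2s)^{\alpha-1}$. Put $\phi(t)=(1-\kappa|t|^\alpha)_+$ and $P_\alpha=\|\phi\|_2^2$.

**Lemma 1.** *(a) If $\alpha\le1$, then $E_\alpha=P_\alpha$. If $1<\alpha\le2$, then $P_\alpha<E_\alpha\le5/2<2P_\alpha$.*

*(b) Let $\alpha\le2$ and $\varepsilon>0$. There are $T\ge3$ and an even function $\psi$, vanishing outside $[-T,T]$, such that $\|\psi\|_2^2\ge E_\alpha/(1+\varepsilon)$ and both $K=\phi$ and $K=\psi$ satisfy*

$$\int Kg\ge\|K\|_2^2\quad\text{whenever }g(0)=1\text{ and }[g]_\alpha\le1\text{ on }[-T,T].\tag{6}$$

*For $\alpha$ in a compact subset of $(0,1]$ or of $(1,2]$, one $T$ suffices, and these kernels are uniformly bounded and equicontinuous on $[-T,T]$.*

*(c) Let $\alpha\le2$ and $\varepsilon>0$. There is an even, compactly supported $\psi_0$ with $\psi_0(0)=1$, $[\psi_0]_\alpha\le1$ on $\mathbb R$ and $\|\psi_0\|_2^2\le(1+\varepsilon)E_\alpha$.*

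The second lemma bounds the prior masses from below.

**Lemma 2.** *Whatever the training sample, $\pi(w)\ge k^{-r}e^{-CJ^2}$ for all $w\in\mathcal W(k,a,b)$ with $(a,b)\in\mathcal P_r$. For $z=jn^{-1/5}\le1/2$, the contrast $w_z$ and its reflection each have mass at least $1/(8j^2)$.*

The third reduces the study of the power to finding one good contrast.

**Lemma 3.** *Consider a sequence $f\in\mathcal H(\alpha,L)$, with $(\alpha,L,\sigma)$ in a compact subset of $(0,\infty)^3$. Let $w$ be a sequence of non-random polar contrasts such that*

$$n^{1-2(\alpha\wedge1)}\,\mathrm{Leb}\{w\ne0\}\to0,\qquad\mu:=\frac{\sqrt n\int wf}{\sigma\|w\|_2}>0 .$$

*Suppose that $\pi(w)\ge e^{-\Lambda}$ with probability tending to one, where $\Lambda\ge0$ is non-random and $\liminf\mu^2/\{2(\Lambda+u_n)\}>1$. Then $\mathbb E_{f,\sigma}(\delta_n^\pi)\to1$.*

These lemmas are proved in the Appendix.

### 4.2 Proof for the type I error

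The variable $n_0\hat\sigma^2/\{(1+1/J)\sigma^2\}$ is a non-central $\chi^2_{n_0}$, and so is stochastically larger than a central one. The Chernoff bound gives

$$\mathbb P(\hat\sigma<\sigma)\le\mathbb P\Big\{\chi^2_{n_0}<n_0\Big(1-\frac1{J+1}\Big)\Big\}\le\exp\Big\{-\frac{n_0}{4(J+1)^2}\Big\}.$$

Let $f\in\mathcal F$ and condition on a training sample with $\hat\sigma\ge\sigma$. The weights $\tilde\pi$ are then fixed. By (3), each $Z_w$ is Gaussian with non-positive mean and variance at most one. Thus $\mathrm{BF}$ has conditional expectation at most one, and Markov's inequality in (4) proves Theorem 1(i). ∎

### 4.3 Proof for the power when $\alpha\le2$

**Rescaling.** Put $\rho=(1+\eta)\rho_n$, $h=(\rho/L)^{1/\alpha}$ and $\lambda=\log n/(2\alpha+1)$. By (2),

$$n\rho^2h/\sigma^2=2\lambda(1+\eta)^{2+1/\alpha}/E_\alpha.\tag{7}$$

The function $g(t)=f(ht)/\rho$ on $[0,1/h]$ satisfies $[g]_\alpha\le1$ and $D(g)\ge2$.

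Choose the power of two $k$ for which $\nu:=1/(hkB)\in[J^{-1/2},2J^{-1/2})$. Then $\log k\sim\lambda$, so $k\in[16,n/B]$ for large $n$. From now on we regard cells and contrasts as objects on $[0,1/h]$. Subcells have length $\nu\to0$, and cells have length $H=B\nu\to\infty$. Since $(\rho/\xi_k)^2=n\rho^2hH\asymp H\log n$, we have

$$\xi_k\sqrt{J\log n}=o(\rho),\qquad\rho=o(B\xi_k).\tag{8}$$

Let $A_l$ be the uniform density on $I_l$, and let $m_l=\int A_lg$. Note that $\|A_l\|_2\to0$.

**Kernels.** Take $T$ and $\psi$ from Lemma 1(b) with $\|\psi\|_2^2\ge E_\alpha/(1+\eta/2)$. For $K\in\{\phi,\psi\}$, applying (6) to the constant function $1$ shows that $b_K:=1-\|K\|_2^2/\int K$ lies in $[0,1)$. Applying it to $1\pm\{g(x+\cdot)-g(x)\}$ gives

$$\Big|\frac{\int K(t)g(x+t)\,dt}{\int K}-g(x)\Big|\le b_K,\qquad T\le x\le1/h-T .$$

With $U=\phi/\int\phi$ and $V=\psi/\int\psi$, we have

$$(1-b_\phi)/\|U\|_2=\sqrt{P_\alpha},\qquad(1-b_\psi)/\|V\|_2=\|\psi\|_2 .$$

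We may therefore fix $\varepsilon\in(0,1/16]$ such that

$$1-b_\psi-\varepsilon(1+2\|V\|_1)\ge\|V\|_2\{E_\alpha/(1+3\eta/4)\}^{1/2}.\tag{9}$$

We discretise $K$ as follows. On each interval of the grid $\nu\mathbb Z$ contained in $[-T,T]$, take the integer part of the value of $JK$ at the midpoint. Take zero elsewhere, and normalise the result to have integral one. For a grid point $x$, let $U_x$ and $V_x$ be the resulting versions of $U$ and $V$, centred at $x$. Note that $U_x\ge0$.

The discretised kernels are even and converge to $U$ and $V$ in $L_2$. By (5), discretisation thus changes the bias by $o(1)$, whatever the slope of $g$:

$$\Big|\int U_xg-g(x)\Big|\le b_\phi+o(1),\qquad\Big|\int V_xg-g(x)\Big|\le b_\psi+o(1).\tag{10}$$

**Training sample.** As an estimator of $\rho m_l$, the Gaussian variable $\hat m_l$ has variance $O(J\xi_k^2)$ and bias $O\{(J/n)^{\alpha\wedge1}\}=o(\rho)$. By (8) and a union bound, the event

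$$\Omega_n=\big\{\max_l|\hat m_l/\rho-m_l|\le\varepsilon/4\big\}$$

has probability tending to one.

**Reduction.** Write $S(w)=\int wg/\|w\|_2$. For large $n$ we shall find $r\in\{0,1,2\}$ and a non-random polar contrast $w$ with

$$S(w)\ge c,\qquad S(w)^2\ge rE_\alpha/(1+\eta).\tag{11}$$

Moreover, a positive multiple of $w$ will belong to some $\mathcal W(k,a,b)$, with $(a,b)\in\mathcal P_r$ on $\Omega_n$.

This is enough. By (7) and (11), the quantity $\mu$ of Lemma 3 satisfies $\mu^2\ge2\lambda\max\{c,(1+\eta)r\}$. Lemma 2 allows $\Lambda=r\lambda+o(\log n)$, and $u_n=o(\log n)$. In the original scale, the support of $w$ has measure at most $10/k$, and $n^{1-2(\alpha\wedge1)}/k\to0$. Lemma 3 then gives the result.

Each contrast below has $O(1/\nu)=O(\sqrt J)$ jumps. After clearing the normalising constants, it has integer values of size $O(BJ)$. It therefore meets the constraints on jumps and values in the definition of $\mathcal W$, and we only indicate the pair $(a,b)$.

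**Step 1: an increase between cell means.** Suppose that $m_b>m_a+\varepsilon$ for some $a<b$. Then $w=A_b-A_a$ has $S(w)\ge\varepsilon\sqrt{H/2}\to\infty$, and we take the pair $(a,b)$ with $r=2$.

We may thus assume that $m_b\le m_a+\varepsilon$ for all $a\le b$. On $\Omega_n$ this gives $-5\varepsilon/4\le\check m_l/\rho-m_l\le\varepsilon/4$, and hence

$$|(\check m_a-\check m_b)/\rho-(m_a-m_b)|\le3\varepsilon/2\quad\text{for all }a,b.\tag{12}$$

**Step 2: a steep increase.** Suppose that $\alpha>1$ and $g'(t)\ge25$ at some $t\in I_a$. Then $g'\ge24$ within distance one of $t$. In this neighbourhood, choose an interval of length $s\in[1/2,1]$ made of an even number of subcells. Let $w$ be $-1$ on its left half and $1$ on its right half. Then $S(w)\ge6s^{3/2}>2>\sqrt{E_\alpha}$, and we take the pair $(a,a)$ with $r=1$.

We may thus assume, for every $\alpha\le2$, that

$$g(t+s)-g(t)\le25s^{\alpha\wedge1},\qquad s\ge0.\tag{13}$$

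Take two points at which $D(g)$ is attained, and move each inwards to the nearest grid point. By (13) we obtain grid points $x<y$ with $g(y)-g(x)\ge2-o(1)$. Let $x\in I_i$ and $y\in I_j$. Call an index *extreme* if it belongs to $\{1,2,k-1,k\}$.

Define $s_0$ by $25s_0^{\alpha\wedge1}=1/8$. Let $R_x$ be the uniform density on the $\lfloor s_0/\nu\rfloor$ subcells immediately to the right of $x$, and let $R_y$ be the analogous density to the left of $y$. They have disjoint supports in $[x,y]$ and bounded $L_2$ norms. By (13),

$$\int R_xg\le g(x)+1/8,\qquad\int R_yg\ge g(y)-1/8 .$$

**Step 3: nearby points, $j-i\le3$.** If $i$ or $j$ is extreme, then $(i,j)\in\mathcal P_0$, and $w=R_y-R_x$ satisfies (11) with $r=0$.

Otherwise take $w=U_y-U_x$. It is polar, because $U_y$ is a translate to the right of the density $U_x$. Since $\int U_xU_y\ge0$, we have $\|w\|_2^2\le2\|U\|_2^2+o(1)$. By (10), $\int wg\ge2(1-b_\phi)-o(1)$. Lemma 1(a) gives

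$$S(U_y-U_x)\ge\sqrt{2P_\alpha}-o(1)\ge\sqrt{E_\alpha}-o(1).\tag{14}$$

We take the pair $(i,j)$ with $r=1$. Note that (14) holds whenever neither index is extreme, however large $j-i$ is.

**Step 4: distant points, $j-i\ge4$.** Put $p=m_{i+2}-g(x)$ and $q=g(y)-m_{j-2}$. Then

$$p+q=g(y)-g(x)+m_{i+2}-m_{j-2}\ge2-2\varepsilon.\tag{15}$$

We treat the case $q\ge p$, in which $q\ge1-\varepsilon$. The other case is its mirror image under $g\mapsto-g(1/h-\cdot)$, since (12) and the conditions defining linked pairs are symmetric. We use the first of the following cases that applies.

*(a) The index $j$ is extreme.* The contrast $w=R_y-A_{j-2}$ has bounded norm and $\int wg\ge q-1/8$. Take the pair $(j,j)$ with $r=0$.

*(b) $q\ge3/2$.* For $w=U_y-A_{j-2}$, (10) gives

$$S(w)\ge\frac{3/2-b_\phi}{\|U\|_2}-o(1)\ge\frac32\sqrt{P_\alpha}-o(1).$$

As $E_\alpha\le2P_\alpha$, we can take the pair $(j,j)$ with $r=1$.

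In the remaining cases $p\le q<3/2$. From (15) we get $p\ge3/8$ and $m_{i+2}-m_{j-2}\le2$.

*(c) The index $i$ is extreme.* The contrast $w=A_{i+2}-R_x$ has bounded norm and $\int wg\ge1/4$. Take the pair $(i,i)$ with $r=0$.

*(d) $m_{j-2}-m_{j+2}\le2\varepsilon$.* Here we use the signed kernel. Let $V_y^+$ and $V_y^-$ be the positive and negative parts of $V_y$. Their integrals $v_+$ and $v_-$ satisfy $v_+-v_-=1$. Set

$$w=(V_y^+-v_+A_{j-2})+(v_-A_{j+2}-V_y^-).$$

The support of $V_y$ lies between $I_{j-2}$ and $I_{j+2}$. In each bracket the negative mass therefore lies to the left of an equal positive mass, so $w$ is polar. Moreover $\|w\|_2=\|V\|_2+o(1)$, and

$$\int wg=\int V_yg-m_{j-2}-v_-(m_{j-2}-m_{j+2})\ge1-b_\psi-\varepsilon(1+2\|V\|_1)-o(1).$$

By (9), we can take the pair $(j,j)$ with $r=1$.

*(e) $m_{j-2}-m_{j+2}>2\varepsilon$.* On $\Omega_n$, (12) and (8) give

$$\check m_{j-2}-\check m_{j+2}\ge\varepsilon\rho/2\ge\xi_k,\qquad\check m_{i+2}-\check m_{j-2}\le3\rho\le B\xi_k .$$

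Thus $j$ is an edge and $(i,j)$ is linked. By (14), the contrast $w=U_y-U_x$ satisfies (11), with the pair $(i,j)$ and $r=1$.

The cases are exhaustive, which ends the proof. ∎

### 4.4 Proof for the power when $\alpha>2$

Put $\Delta=D(f)\ge2(1+\eta)\rho_n$, so that $n^{2/5}\Delta\to\infty$. Choose $x<y$ with $f(y)-f(x)=\Delta$. By maximality, $f(x)\le f\le f(y)$ on $[x,y]$.

Let $\ell=n^{-1/5}(\log n)^2$ and $\zeta=\min(\alpha-2,1)$. The function $f''$ is bounded by $L$ and is $\zeta$-Hölder with constant $L$. Moreover $\ell^{2+\zeta}=o(\Delta)$. For $t\in[\ell,1-\ell]$, Taylor's formula gives

$$\Delta\ge f(t+\ell)-f(t-\ell)=2\ell f'(t)+o(\Delta).$$

Hence, for large $n$,

$$f'\le\Delta/\ell\quad\text{on }[\ell,1-\ell].\tag{16}$$

**Case 1: $f'\le3\Delta/\ell$ on $[x,y]$.** Then $y-x\ge\ell/3$. We also have $f\le f(x)+\Delta/3$ on $[x,x+\ell/9]$ and $f\ge f(y)-\Delta/3$ on $[y-\ell/9,y]$.

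Take the power of two $k\in[18/\ell,36/\ell)$. These two intervals contain cells $I_a$ and $I_b$. For $w=\mathbb I_{I_b}-\mathbb I_{I_a}$ we get $\mu^2\ge cn\Delta^2\ell\ge c(\log n)^2$. Lemma 2 allows $\Lambda=O(\log n)$, so Lemma 3 applies.

**Case 2: $f'(t_0)>3\Delta/\ell$ for some $t_0\in[x,y]$.** By (16) and symmetry, we may assume $t_0<\ell$. Let $Q$ be the second order Taylor polynomial of $f$ at $0$. On $[0,3\ell]$ we have $f-Q=o(\Delta)$ and $f'-Q'=o(\Delta/\ell)$, uniformly. Comparing $Q'(t_0)$ with $Q'(\ell)$ shows that $c_0:=-Q''$ satisfies

$$\{2-o(1)\}\Delta/\ell^2\le c_0\le L .$$

The vertex $z=\ell+Q'(\ell)/c_0$ of $Q$ thus satisfies $t_0<z\le\{3/2+o(1)\}\ell$. It follows that

$$f(z)-f(3\ell)=c_0(3\ell-z)^2/2+o(\Delta)\ge\{9/4-o(1)\}\Delta .$$

Since $z>x$ and $f$ oscillates by only $\Delta$ on $[x,y]$, we must have $y<3\ell$.

The largest increase of $Q$ on $[0,3\ell]$ is $\Delta_0=c_0z^2/2$. Therefore

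$$\Delta_0\ge\{1-o(1)\}\Delta,\qquad z\ge(2\Delta_0/L)^{1/2}.$$

In particular $j=\lfloor zn^{1/5}\rfloor\to\infty$, and $z'=jn^{-1/5}\sim z$. Up to an additive constant, $Q(t)=\Delta_0\{1/4-(t/z-1)^2\}$. Hence $\int w_{z'}f=\{9/80+o(1)\}\Delta_0z$. For $w=w_{z'}$ we obtain from (2) that

$$\mu^2\sim\frac{9n\Delta_0^2z}{80\sigma^2}\ge\{1-o(1)\}\frac{9n\{(1+\eta)\rho_n\}^{5/2}}{10\sigma^2\sqrt L}=\{2-o(1)\}(1+\eta)^{5/2}u_n .$$

Also $\mu^2/j\ge cn^{4/5}\Delta^2\to\infty$, so $\Lambda=\log(8j^2)=o(\mu^2)$. Lemmas 2 and 3 end the proof of Theorem 1. ∎

### 4.5 Proof for the lower bounds

**Proof of Theorem 2(i).** We use the classical mixture over bump locations, as in Lepski and Tsybakov (2000) and Dümbgen and Spokoiny (2001), with two independent bumps.

Let $\rho=(1-\eta)\rho_n$ and $h=(\rho/L)^{1/\alpha}$. Take $G=\psi_0$ from Lemma 1(c), such that

$$(\rho/\rho_n)^{2+1/\alpha}\|G\|_2^2<E_\alpha.\tag{17}$$

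Choose $M\asymp1/h$ points $x_a\in[1/5,2/5]$ and $M$ points $y_b\in[3/5,4/5]$, spaced so that bumps with different centres have disjoint supports. Put

$$f_{a,b}(t)=\rho\,G\{(t-y_b)/h\}-\rho\,G\{(x_a-t)/h\}.\tag{18}$$

Then $D(f_{a,b})\ge2\rho$.

We check that $f_{a,b}\in\mathcal H(\alpha,L)$ for large $n$. The supremum norms involved tend to zero, and the Hölder condition holds on each half of $[0,1]$. For $\alpha\le1$ it also holds across $1/2$, because the two supports stay a fixed distance apart. For $\alpha>1$, evenness gives

$$|G'(t)|\le2^{\alpha-2}|t|^{\alpha-1},\tag{19}$$

and hence $|f_{a,b}'(t)|\le L2^{\alpha-2}|t-1/2|^{\alpha-1}$. The condition across $1/2$ then follows from the concavity inequality

$$2^{\alpha-2}(s^{\alpha-1}+t^{\alpha-1})\le(s+t)^{\alpha-1},\qquad s,t\ge0.\tag{20}$$

The likelihood ratio of the uniform mixture of the $f_{a,b}$ against $f=0$ is a product of two independent averages. Each has the form

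$$W=M^{-1}\sum_a\exp(s_aZ_a-s_a^2/2),$$

with $Z_a$ independent and standard Gaussian under $f=0$. By Riemann approximation, $s_a^2\sim n\rho^2h\|G\|_2^2/\sigma^2$ uniformly in $a$. By (2) and (17), $s_a^2\le2\vartheta\log M$ for some fixed $\vartheta<1$.

Choose $p\in(1,2]$ with $p\vartheta<1$. The inequality of von Bahr and Esseen (1965) states that $\mathbb E|\sum V_a|^p\le2\sum\mathbb E|V_a|^p$ for independent centred variables $V_a$. It gives

$$\mathbb E_{0,\sigma}|W-1|^p\le8M^{1-p}\max_ae^{p(p-1)s_a^2/2}\le8M^{(p-1)(p\vartheta-1)}\to0 .$$

The likelihood ratio thus tends to one in $L_1$. The average power of $\delta_n$ over the $f_{a,b}$ is therefore $\mathbb E_{0,\sigma}(\delta_n)+o(1)$. ∎

**Proof of Proposition 2.** By Lemma 1, we can choose $\psi_0$ with $\|\psi_0\|_2^2+P_\alpha<2E_\alpha$. Define $G=\tilde G=\psi_0$ on $(-\infty,0]$, and

$$G(t)=1-\kappa t^\alpha,\qquad\tilde G(t)=\phi(t),\qquad t>0.$$

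Then $\|\tilde G\|_2^2<E_\alpha$. Hence $\tilde G$ satisfies (17) with $\rho=(1+\eta)\rho_n$, for some $\eta>0$ depending only on $\alpha$. Define $f_{a,b}$ and $\tilde f_{a,b}$ by (18), using $G$ and $\tilde G$ respectively.

The function $G$ satisfies (19), so (20) gives $[G]_\alpha\le1$. The argument above then gives $[f_{a,b}]_\alpha\le L$ and $\|f'_{a,b}\|_\infty\le L$. Also $\|f_{a,b}\|_\infty\le\kappa L+o(1)\le L$. Thus $f_{a,b}\in\mathcal H(\alpha,L)$, and $D(f_{a,b})\ge2\rho$.

Since $G-\tilde G$ is non-increasing, so is $f_{a,b}-\tilde f_{a,b}$. An order preserving test therefore has no more power at $f_{a,b}$ than at $\tilde f_{a,b}$. The likelihood ratio computation above applies to the continuous, compactly supported function $\tilde G$. It shows that the average power over the $\tilde f_{a,b}$ is $\mathbb E_{0,\sigma}(\delta_n)+o(1)$. ∎

**Proof of Theorem 2(ii).** Let $\rho$ be $(1-\eta)\rho_n$ or $Mn^{-2/5}$. Put $z=2(\rho/L)^{1/2}$ and $f_1(t)=-L(t-z)^2/2$. Then $f_1\in\mathcal H(\alpha,L)$ and $D(f_1)=2\rho$.

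The function $f_0=f_1-2\rho w_z$ equals $f_1(3z/2)$ on $[0,3z/2]$ and equals $f_1$ afterwards, so $f_0\in\mathcal F$. Moreover

$$s^2:=\sigma^{-2}\sum_i(f_1-f_0)^2(i/n)\sim\frac{9n\rho^{5/2}}{10\sigma^2\sqrt L}.$$

Let $\Phi$ be the standard Gaussian distribution function. By the Neyman–Pearson lemma, a test of level $a_n$ at $f_0$ has power at most $\Phi\{\Phi^{-1}(a_n)+s\}$ at $f_1$.

In the first case, $s^2\sim2(1-\eta)^{5/2}u_n$ and $\Phi^{-1}(Ce^{-u_n})\sim-\sqrt{2u_n}$. In the second, $s$ is bounded and $a_n\to0$. In both cases the power tends to zero. ∎

### 4.6 Proof for histogram priors

We prove Proposition 1. Let $h=n^{-1/(2\alpha+2)}$ and $f_n(t)=Lh^\alpha\phi\{(t-1/2)/h\}$. For large $n$, this function lies in $\mathcal H(\alpha,L)$ and has $D(f_n)=Lh^\alpha$. Identifying functions with their vectors of values on the design, we have $|f_n|^2\le Cnh^{2\alpha+1}\le C\sqrt n$.

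Let $\mathrm{Pr}_k$ be the orthogonal projection on histograms with $k$ bins, and put $R_k=|Y-\mathrm{Pr}_kY|^2$. Let $M_k$ be the integral of

$$\mathcal L(f,s)=s^{-n}\exp\{-|Y-f|^2/(2s^2)\}$$

under the prior given $k$.

The maximum likelihood estimator in the model $k=1$ converges to $(0,\sigma)$. Integrating over an $n^{-1/2}$-neighbourhood of it gives, with probability tending to one,

$$M_1\ge cn^{-1}(eR_1/n)^{-n/2}\ge cn^{-1}\mathcal L(0,\sigma).\tag{21}$$

In particular $M_1/\mathcal L(f_n,\sigma)\ge\exp\{-O_P(\sqrt n)\}$. On the other hand, $M_k/\mathcal L(f_n,\sigma)$ has expectation one for each $k$. The tail bound on $\pi_k$ and Markov's inequality give $\Pi(k>n^{3/4}\mid Y^n)\to0$.

For $k\le n^{3/4}$, each bin contains at least $n/(2k)$ design points, so

$$|\mathrm{Pr}_kf_n|^2\le\frac{2k}n\Big\{\sum_if_n(i/n)\Big\}^2\le Cknh^{2\alpha+2}=Ck .$$

By a union bound on $\chi^2_k$ tails, with probability tending to one we have, simultaneously for these $k$,

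$$R_1-R_k\le|\mathrm{Pr}_kY|^2\le k\sqrt{\log n}\qquad\text{and}\qquad R_k\asymp n .$$

Bounding the prior densities by constants, integrating out the heights and using Stirling's formula, we get

$$M_k\le(Ck/n)^{k/2}\int_0^\infty s^{k-n}e^{-R_k/(2s^2)}ds\le n^{-1/2}(C'k/n)^{k/2}(eR_k/n)^{-n/2}.$$

Together with (21), this yields

$$M_k/M_1\le\sqrt n\,\big(ke^{C\sqrt{\log n}}/n\big)^{k/2}.$$

The right side is at most $n^{-1/2+o(1)}$ for $2\le k\le5$, and at most $n^{1/2-k/10}$ for $6\le k\le n^{3/4}$. Its sum over these $k$ tends to zero, so $\Pi(k=1\mid Y^n)\to1$. Since $D(f)=0$ when $k=1$, the result follows. ∎

## 5 Discussion

We have shown that a test based on the posterior distribution of a discrepancy can be exactly asymptotically minimax for monotonicity, over the whole Hölder scale. For $\alpha\le2$, the separation is the same as for testing $f=0$, although the null is an unbounded cone and $\alpha$, $L$ and $\sigma$ are unknown. For $\alpha>2$, the hardest alternatives are parabolas with a vertex near an end point, so further smoothness does not help. We have not studied distances that ignore a neighbourhood of the end points.

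The procedure has two limitations. First, the prior is designed for testing only. It depends on a vanishing fraction of the data, and its posterior is not meant to estimate $f$. Second, while the type I error bound holds in finite samples, the power statement is asymptotic and its remainder terms decrease slowly. It would be useful to find a smaller family of contrasts that keeps the exact constant and performs well for moderate $n$.

## References

Akakpo, N., Balabdaoui, F. and Durot, C. (2014). Testing monotonicity via local least concave majorants. *Bernoulli* 20, 514–544.

von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36, 299–303.

Baraud, Y., Huet, S. and Laurent, B. (2005). Testing convex hypotheses on the mean of a Gaussian vector. Application to testing qualitative hypotheses on a regression function. *Ann. Statist.* 33, 214–257.

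Berger, J. O. and Pericchi, L. R. (1996). The intrinsic Bayes factor for model selection and prediction. *J. Amer. Statist. Assoc.* 91, 109–122.

Chakraborty, M. and Ghosal, S. (2021). Convergence rates for Bayesian estimation and testing in monotone regression. *Electron. J. Statist.* 15. arXiv:2008.01244.

Chetverikov, D. (2019). Testing regression monotonicity in econometric models. *Econometric Theory* 35. arXiv:1212.6757.

Donoho, D. L. (1994). Asymptotic minimax risk for sup-norm loss: solution via optimal recovery. *Probab. Theory Related Fields* 99, 145–170.

Dümbgen, L. (2003). Optimal confidence bands for shape-restricted curves. *Bernoulli* 9, 423–449.

Dümbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* 29, 124–152.

Grünwald, P., de Heide, R. and Koolen, W. (2024). Safe testing. *J. R. Stat. Soc. B* 86, 1091–1128.

Korostelev, A. P. (1993). An asymptotically minimax regression estimator in the uniform norm up to exact constant. *Theory Probab. Appl.* 38, 737–743.

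Lepski, O. V. and Tsybakov, A. B. (2000). Asymptotically exact nonparametric hypothesis testing in sup-norm and at a fixed point. *Probab. Theory Related Fields* 117, 17–48.

Salomond, J.-B. (2018). Testing un-separated hypotheses by estimating a distance. *Bayesian Anal.* 13, 461–484. arXiv:1303.6466.

Scott, J. G., Shively, T. S. and Walker, S. G. (2015). Nonparametric Bayesian testing for monotonicity. *Biometrika* 102, 617–630.

Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. *Proc. Natl. Acad. Sci. USA* 117, 16880–16890.

## Appendix A: Proof of Lemma 1

Direct integration gives

$$P_\alpha=\kappa^{-1/\alpha}\frac{4\alpha^2}{(\alpha+1)(2\alpha+1)}.$$

The function $\phi$ is even, non-negative and supported in $[-3,3]$. If $g(0)=1$ and $[g]_\alpha\le1$, then (5) gives $\int\phi g\ge\int\phi(t)(1-\kappa|t|^\alpha)dt=P_\alpha$. This is (6) for $\phi$, and it implies

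$$\|g\|_2^2\ge P_\alpha+\|g-\phi\|_2^2.\tag{22}$$

If $\alpha\le1$, then $[\phi]_\alpha\le1$, and all the assertions hold with $\psi=\psi_0=\phi$. Assume from now on that $1<\alpha\le2$.

*Proof of (a).* Taking the even part of $g$ preserves the constraints and does not increase the norm, so $E_\alpha$ is an infimum over even functions. On any interval $[-T,T]$, the even functions with $g(0)=1$ and $[g]_\alpha\le1$ form a convex set. They satisfy $g'(0)=0$, so this set is compact in $C^1$ by the Arzelà–Ascoli theorem.

If $E_\alpha=P_\alpha$, then (22) and this compactness would make $\phi$ continuously differentiable on $[-3,3]$. This fails at the ends of its support, so $P_\alpha<E_\alpha$.

Next let $g$ be even, with $g(0)=1$ and $-g'(t)=\min\{t,1/2,(5/2-t)_+\}$ for $t\ge0$. Then

$$|g'(s)-g'(t)|\le\min(1,|s-t|)\le|s-t|^{\alpha-1}.$$

The function $g$ takes values in $[0,1]$ and vanishes outside $[-5/2,5/2]$. It also satisfies $g(t)+g(5/2-t)=1$ on $[0,5/2]$. Hence $E_\alpha\le\int g=5/2$.

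Finally, $\kappa^{-1}=\alpha2^{2-\alpha}$ is log-concave in $\alpha$ and equals $2$ at $\alpha=1$ and $\alpha=2$, so $\kappa^{-1}\ge2$. With $s=1/\alpha$, this gives

$$P_\alpha\ge\frac{4\cdot2^s}{(1+s)(2+s)}.$$

The logarithmic derivative of the right side is at most $\log2-5/6<0$ on $[1/2,1]$. Its minimum is thus $4/3$, attained at $s=1$. Hence $2P_\alpha\ge8/3>5/2$.

*Proof of (b) and (c).* Let $\psi$ minimise $\int_{-T}^Tg^2$ over the compact convex set above, and extend it by zero. Then $\|\psi\|_2^2\le E_\alpha$. The first order condition for the minimum is (6) for even $g$. It extends to all $g$ because $\psi$ is even.

On each unit interval in $[-T,T]$, the function $\psi$ differs by at most one from each of its tangent lines. These lines therefore have $L_2$ norm at most $1+\sqrt{5/2}$ on that interval. It follows that $|\psi|$ and $|\psi'|$ are bounded on $[-T,T]$ by an absolute constant, which gives the equicontinuity.

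Let $\chi$ be smooth, even and supported in $(-1,1)$, with $0\le\chi\le\chi(0)=1$. Put $\chi_T=\chi(\cdot/T)$. We have

$$|\chi_T(s)-\chi_T(t)|\le C\min(1,|s-t|/T)\le CT^{1-\alpha}|s-t|^{\alpha-1}.$$

Moreover, both the supremum and the Lipschitz constant of $\psi\chi_T'$ are at most $C/T$. The product rule gives

$$[\psi\chi_T]_\alpha\le a_T:=1+CT^{1-\alpha}\quad\text{on }\mathbb R.$$

Hence $\psi_0(t)=(\psi\chi_T)(a_T^{-1/\alpha}t)$ is even and compactly supported, with $\psi_0(0)=1$ and $[\psi_0]_\alpha\le1$. It satisfies

$$E_\alpha\le\|\psi_0\|_2^2\le a_T^{1/\alpha}\|\psi\|_2^2\le a_T^{1/\alpha}E_\alpha .$$

As $T\to\infty$, we have $a_T\to1$ uniformly for $\alpha$ in compact subsets of $(1,2]$. This proves both assertions. ∎

## Appendix B: Proof of Lemma 2

A member of $\mathcal W(k,a,b)$ is determined by at most $2J$ jump positions, chosen among at most $10B+2$ points, and by at most $2J+1$ values. Therefore

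$$|\mathcal W(k,a,b)|\le(10B+3)^{2J}(2B^2+1)^{2J+1}\le e^{CJ^2}.$$

We have $|\mathcal P_0|\le30$ and $|\mathcal P_2|\le k^2$.

To count linked pairs, fix $a$. Let $b_1<\dots<b_M$ be edges that are congruent modulo $4$, with each $(a,b_s)$ linked. Since $\check m$ is non-increasing,

$$B\xi_k\ge\check m_{a+2}-\check m_{b_M-2}\ge\sum_{s<M}(\check m_{b_s-2}-\check m_{b_s+2})\ge(M-1)\xi_k .$$

There are thus at most $4(B+1)k$ linked pairs in which $b$ is an edge. Fixing $b$ instead gives the same bound for pairs in which $a$ is an edge. Hence $|\mathcal P_1|\le(8B+12)k$.

There are at most $\log_2n\le2J^3$ values of $k$, and the first assertion follows. The second follows from $\sum_jj^{-2}<2$. ∎

## Appendix C: Proof of Lemma 3

The differences defining $\hat\sigma^2$ have means $O\{(J/n)^{\alpha\wedge1}\}=o(1)$. Thus $\hat\sigma/\sigma\to1$ in probability.

By the Cauchy–Schwarz inequality, $|\bar w|\le\|w\|_2/\sqrt N$. Since $|t_i-i/N|\le C/n$,

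$$\Big|\sum_i\bar w_if(t_i)-\int wf\Big|\le Cn^{-(\alpha\wedge1)}\|w\|_2\,\mathrm{Leb}\{w\ne0\}^{1/2}=o(\|w\|_2/\sqrt n).$$

The assumptions imply $\mu\to\infty$. Hence $\bar w\ne0$ for large $n$, so that $\tilde\pi(w)\ge\pi(w)$. They also give $Z_w\ge\{1-o_P(1)\}\mu$.

When $Z_w\ge0$, keep only the term $w$ in (4) and restrict the integral to $\theta\in[Z_w,Z_w+1]$. With probability tending to one,

$$\log(e^{-u_n}\mathrm{BF})\ge\frac{Z_w^2}2-2\log(2+Z_w)-\frac12-\Lambda-u_n\ge\{1-o_P(1)\}\frac{\mu^2}2-\Lambda-u_n .$$

The right side tends to infinity in probability, so the test rejects with probability tending to one. ∎
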